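# The Classical Decision Problem over Ordered Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical decision problem asks which classes of first-order sentences, specified by quantifier prefix and vocabulary, have decidable satisfiability. We solve it for structures with a built-in linear order. Satisfiability and finite satisfiability are decidable for the same classes: the essentially finite ones, and those contained in one of five maximal classes. Three results lead to this classification. First, a single unary function makes the prefixes $\forall\forall$ and $\forall\exists$ undecidable, with no constants and no predicates besides order and equality. Hence the decidable classes of Rabin and of Shelah both become undecidable. Second, the Ackermann class $\exists^*\forall\exists^*$ remains NExpTime-complete. Third, the prefix $\exists^*\forall$ with one unary function and arbitrary predicates is PSpace-complete. As an application, we also determine all prefix-vocabulary classes with decidable order-invariance. For relational sentences, for instance, order-invariance is decidable with prefix $\forall\exists\exists$ and undecidable with prefix $\forall\exists\exists\exists$.

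## 1 Introduction

**The classical decision problem.** A *standard class* $[\Pi,\bar p,\bar f]$ consists of the prenex sentences with a prefix from $\Pi$ and with at most $p_i$ predicates and $f_i$ function symbols of each arity $i$. The classification of these classes by decidability was completed by Goldfarb [13] and is the subject of the monograph of Börger, Grädel and Gurevich [5]. With equality, and apart from essentially finite classes, there are four maximal decidable classes:

- Ramsey's $[\exists^*\forall^*,\mathit{all},(0)]$;
- Gurevich's $[\exists^*,\mathit{all},\mathit{all}]$;
- Rabin's $[\mathit{all},(\omega),(1)]$, see [20];
- Shelah's $[\exists^*\forall\exists^*,\mathit{all},(1)]$, see [22].

**Linear orders.** Structures in databases, verification and descriptive complexity usually carry a linear order. Its axioms need a binary predicate and three universal quantifiers, so of the four classes only Ramsey's can state them. Decidability over ordered structures has therefore been studied fragment by fragment. Otto treated two-variable logic [19], and Iso-Tuisku and Kuusisto the uniform one-dimensional fragment [17]. Eiter, Gottlob and Gurevich classified the relational prefix classes of existential second-order logic over strings, given with their successor relation [9]. Elad, Padon and Shoham [10], and Elad and Shoham [11], found decidable many-sorted fragments combining an order with a restricted use of functions.

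**Order-invariance.** A closely related problem asks whether the truth of a sentence in finite structures is independent of how they are ordered. For full first-order logic this is undecidable [21], even over coloured paths [4]. For two-variable logic it is decidable [23] and coNExpTime-complete [2]. Bednarczyk, Kojelis and Szymański recently gave a short proof of the latter bound using swaps of adjacent elements [3].

**Our motivation.** As far as we know, the standard classes have been classified neither for satisfiability over ordered structures nor for order-invariance. Undecidable classes stay undecidable when an order is added, and Ramsey's and Gurevich's classes easily stay decidable. So the first problem comes down to finding out how much of Rabin's and Shelah's classes survives. The second needs its own analysis, because order-invariance is preserved by negation and prefix classes are not.

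| Class | Satisfiability, no order | Satisfiability, with order | Order-invariance |
|---|---|---|---|
| $[\mathit{all},(\omega),(0)]$ | decidable | decidable | decidable |
| $[\exists^*\forall^*,\mathit{all},(0)]$ | decidable | decidable | undecidable |
| $[\exists^*\forall\exists^*,\mathit{all},(0)]$ | decidable | NExpTime-complete ★ | undecidable |
| $[\forall\exists^2,\mathit{all},(0)]$ | decidable | decidable ★ | in coNExpTime ★ |
| $[\forall\exists^3,(\omega,1),(0)]$ | decidable | decidable ★ | undecidable ★ |
| $[\exists^*,\mathit{all},\mathit{all}]$ | decidable | decidable | undecidable ★ |
| $[\exists^*\forall,\mathit{all},(1)]$ | decidable | PSpace-complete ★ | undecidable |
| $[\forall,\mathit{all},(1)]$ | decidable | decidable ★ | in PSpace ★ |
| $[\forall^2,(0),(1)]$ | decidable | undecidable ★ | undecidable ★ |
| $[\forall\exists,(0),(1)]$ | decidable | undecidable ★ | undecidable ★ |

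*Table 1. Representative classes, all with equality. The satisfiability entries hold for both general and finite satisfiability. New results carry a ★.*

**Our results.** We give both classifications in full; Table 1 shows a sample.

1. Over ordered structures, a standard class has decidable satisfiability if and only if it has decidable finite satisfiability, if and only if it is essentially finite or contained in one of
$$[\exists^*\forall^*,\mathit{all},(0)],\quad [\exists^*\forall\exists^*,\mathit{all},(0)],\quad [\mathit{all},(\omega),(0)],\quad [\exists^*\forall,\mathit{all},(1)],\quad [\exists^*,\mathit{all},\mathit{all}]$$
(Theorem 6.1).
2. The new undecidable classes are $[\forall^2,(0),(1)]$ and $[\forall\exists,(0),(1)]$ (Theorem 3.1). Both lie in Rabin's class, and the second also lies in Shelah's. The proof stores Turing tapes as linked lists, whose pointers are intervals of the order.
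3. The new decidable classes are the Ackermann class $[\exists^*\forall\exists^*,\mathit{all},(0)]$ and the class $[\exists^*\forall,\mathit{all},(1)]$. They are complete for NExpTime and PSpace, respectively (Theorems 4.1 and 5.1). Neither has the finite model property over ordered structures.
4. Order-invariance is decidable for a standard class if and only if it is essentially finite or, possibly after exchanging $\forall$ and $\exists$, contained in one of
$$[\forall^*,\mathit{all},(0)],\quad [\forall\exists^2,\mathit{all},(0)],\quad [\mathit{all},(\omega),(0)],\quad [\forall,\mathit{all},(1)]$$
(Theorem 7.1).

**Organisation.** Section 2 collects definitions and known facts. Section 3 contains the undecidability proofs, and Sections 4 and 5 the decision procedures. The two classifications are derived in Sections 6 and 7, and Section 8 lists further questions.

## 2 Preliminaries

**Ordered structures.** Signatures consist of predicates and function symbols of positive arity; leading existential quantifiers take the place of constants. The symbols $=$ and $<$ are always available and are never counted. All other predicates are *auxiliary*. Structures are non-empty and may be infinite. A structure is *ordered* if it interprets $<$ as a strict linear order.

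**Standard classes.** In $[\Pi,\bar p,\bar f]$, the component $\Pi$ is either $\mathit{all}$ or a word over $\forall,\exists,\forall^*,\exists^*$. Such a word denotes the prefixes obtained by expanding the stars and deleting any letters. Any two prefixes in $\Pi$ are thus subwords of a third one.

The entries of $\bar p$ and $\bar f$ lie in $\mathbb N\cup\{\omega\}$. Trailing zeros are omitted, and $\mathit{all}$ stands for $(\omega,\omega,\ldots)$. For example, $\bar p=(\omega,1)$ allows any number of unary predicates and one binary predicate. The *dual* of a class is obtained by exchanging $\forall$ and $\exists$.

**Decision problems.** For a class $X$, the problems $\mathrm{Sat}(X)$ and $\mathrm{FinSat}(X)$ ask whether a given $\varphi\in X$ has an ordered model or a finite ordered model, respectively. The problem $\mathrm{Inv}(X)$ asks whether $\varphi$ is *order-invariant*, that is, whether any two finite ordered structures differing only in $<$ agree on $\varphi$. By negation, $\mathrm{Inv}$ is decidable for a class exactly when it is decidable for its dual.

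A class is *essentially finite* if it allows finitely many prefixes, finitely many predicates and no functions. Its sentences can be effectively rewritten into finitely many normal forms, so all three problems are decidable for it.

A symbol can be simulated by one of larger arity by repeating its last argument. This affects none of the three problems. We say that $X$ *subsumes* $Y$ if such padding and renaming turn every sentence of $Y$ into one of $X$.

**Known cases.** We use the following part of the unordered classification [5, Chs. 3–4], [13]. It carries over to our setting because every set can be linearly ordered.

**Fact 2.1.** *$\mathrm{Sat}$ and $\mathrm{FinSat}$ are undecidable, already for sentences without $<$, for $[\forall\exists\forall,(\omega,1),(0)]$, for $[\forall^2\exists,(\omega,1),(0)]$, and for $[\Pi,(0,1),(0)]$ where $\Pi$ is any of*
$$\forall^*\exists,\quad \forall\exists\forall^*,\quad \forall\exists^*\forall,\quad \exists^*\forall\exists\forall,\quad \forall\exists\forall\exists^*,\quad \exists^*\forall^2\exists,\quad \forall^2\exists^*.$$

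**Fact 2.2.** *$\mathrm{Sat}$ and $\mathrm{FinSat}$ are decidable for $[\exists^*\forall^*,\mathit{all},(0)]$, $[\exists^*,\mathit{all},\mathit{all}]$ and $[\mathit{all},(\omega),(0)]$.*

In the first two classes, a model can be cut down to the values of the existential variables and of the terms over them that occur in the sentence. Missing function values are filled in arbitrarily. The third case follows from the decidability of the monadic second-order theories of finite [6] and of countable [20] linear orders.

**Fact 2.3 (Amalgamation).** *If linearly ordered sets pairwise intersect in the same set $K$ and order it alike, then their union has a linear order extending all of them.*

Indeed, consecutive edges of a shortest cycle in the union would come from different orders, so the whole cycle would lie in $K$. Hence the union is acyclic and has a linear extension. Ordered structures that agree on $K$ are amalgamated in the same way, by taking unions of their auxiliary relations.

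## 3 One Function, Two Quantifiers: Undecidability via Linked Lists

Without an order, all of first-order logic with one unary function is decidable [20]. With an order, two quantifiers suffice for undecidability.

**Theorem 3.1.** *Let $X$ be one of $[\forall^2,(0),(1)]$, $[\forall\exists,(0),(1)]$, $[\forall,(0),(2)]$ and $[\forall,(0),(0,1)]$. From a deterministic Turing machine $M$ one can compute $\varphi_M\in X$ such that:*

*(a) if $M$ accepts the empty input, then $\varphi_M$ has a finite ordered model and is not order-invariant;*

*(b) if $M$ rejects the empty input, then $\varphi_M$ has no ordered model.*

*Consequently, $\mathrm{Sat}(X)$, $\mathrm{FinSat}(X)$ and $\mathrm{Inv}(X)$ are undecidable.*

The last claim follows because accepting and rejecting machines are recursively inseparable, and a sentence without ordered models is order-invariant. For the last two classes, undecidability of satisfiability is classical [5]; we include them for the sake of $\mathrm{Inv}$.

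**Machines.** In a model of a universal sentence, the orbit of any element is again a model. Such a sentence therefore cannot demand an initial configuration. Accordingly, a *run* of a machine may start in any state and with any contents of its two-way infinite tapes.

We use Hooper's theorem [16]: from a Turing machine $N$ one can compute a deterministic one-tape machine that has an infinite run if and only if $N$ does not halt on the empty input.

**Lemma 3.2.** *From $M$ one can compute a deterministic two-tape machine $G$ with disjoint sets of initial and final states, whose heads both move in every step and whose final states have no transitions, such that:*

*(a) if $M$ accepts, then $G$ has a run from an initial state to a final state;*

*(b) if $M$ rejects, then $G$ has neither such a run nor an infinite run.*

*Proof.* By Hooper's theorem, compute a machine $H$ that has an infinite run exactly when $M$ does not reject. Let $M'$ simulate $M$ on the empty input between end markers that it writes itself. From its initial state, $M'$ then accepts exactly when $M$ does, whatever the tape contains. In both machines, replace every stationary step by a step right and a step back.

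Let $G$ run $H$ and $M'$ in lockstep on separate tapes, halting when either halts. A state of $G$ is initial if its $M'$-component is initial, and final if that component is accepting. Both claims follow. ∎

**Records.** We first describe runs of $G$ in a more convenient language. An *interval* of a linear order is a pair $(l,r)$ of its elements. We write $(l,r)\sqsubset(l',r')$ if $l'<l$ and $r<r'$. This relation is transitive.

A *record system* is a non-empty set $S$ of *records* with a map $g\colon S\to S$, in which every record $x$ carries:

- a *label*, consisting of a state of $G$, two scanned symbols $\sigma_1(x),\sigma_2(x)$, and a bit saying whether $x$ is *main*;
- an *address* $J(x)$ and four *pointers* $P_e^d(x)$, for tapes $e\in\{1,2\}$ and directions $d\in\{-1,+1\}$.

Addresses and pointers are intervals of one common linear order, so every record has ten endpoints. A record is *initial* or *final* if its state is. It is *active* if a transition of $G$ applies to its label. That transition determines a next state, written symbols $w_e(x)$ and directions $d_e(x)$.

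Atomic formulae about record systems test labels, compare endpoints, and equate terms built with $g$. The pointer $P_e^d$ is meant to lie inside the address of the step that last wrote to the neighbouring cell in direction $d$. By case distinctions over labels, the following conditions are quantifier-free.

- $\mathrm{Step}(x)$: $x$ is active, $g(x)$ has the next state of $x$, and $P_e^{-d_e(x)}(g(x))\sqsubset J(x)$ for both $e$.
- $\mathrm{Next}(x)$: either $\mathrm{Step}(x)$ holds, or $x$ is final and $g(x)$ is initial.
- $\mathrm{Read}(z,x)$: if $z$ and $x$ are active, then for both $e$, with $d=d_e(x)$,
$$P_e^d(x)\sqsubset J(z)\ \to\ \big(\sigma_e(g(x))=w_e(z)\ \wedge\ P_e^d(g(x))\sqsubset P_e^d(z)\big).$$
- $\mathrm{Copy}(x,y)$: $x$ and $y$ have the same state and scanned symbols, $J(x)\sqsubset J(y)$, and $P_e^d(y)\sqsubset P_e^d(x)$ for all $e,d$.

Copying enlarges the address and shrinks the pointers. Hence $\mathrm{Copy}$ is transitive, and
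$$\mathrm{Copy}(z,z')\wedge\mathrm{Read}(z',x)\quad\text{implies}\quad\mathrm{Read}(z,x).\tag{1}$$

**Lemma 3.3.** *Let $s_0,s_1,\ldots$ be a finite or infinite sequence of records with $s_{t+1}=g(s_t)$. Suppose that every $s_t$ that is not last satisfies $\mathrm{Step}(s_t)$, and $\mathrm{Read}(s_u,s_t)$ for all $u<t$. Then $G$ has a run whose $t$-th configuration has the state and scanned symbols of $s_t$.*

*Proof.* Fix a tape $e$ and omit it from the notation. Put $h_0=0$ and $h_{t+1}=h_t+d(s_t)$, and say that cell $h_t$ is *visited* at time $t$. We prove by induction on $t$:

(i) if $d=\pm1$ and the last visit to $h_t+d$ before time $t$ is at time $u$, then $P^d(s_t)\sqsubset J(s_u)$;

(ii) if the last visit to $h_t$ before time $t$ is at time $u$, then $\sigma(s_t)=w(s_u)$.

Both are vacuous for $t=0$. To pass to $t+1$, let $d=d(s_t)$. The cell $h_{t+1}-d$ was last visited at time $t$, so $\mathrm{Step}(s_t)$ gives (i) in direction $-d$. If $h_{t+1}$ has not been visited before, then neither has $h_{t+1}+d$, and we are done.

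Otherwise let $u<t$ be the last visit to $h_{t+1}=h_t+d$. By (i) at time $t$ we have $P^d(s_t)\sqsubset J(s_u)$. So $\mathrm{Read}(s_u,s_t)$ gives (ii) and $P^d(s_{t+1})\sqsubset P^d(s_u)$. At times $u+1,\ldots,t$ the head avoids $h_u$, and so stays on the same side of it as $h_t$. Hence
$$\text{the cell } h_{t+1}+d=h_u+d \text{ is not visited at times } u,\ldots,t.\tag{2}$$
If this cell was visited earlier, last at time $v$, then (i) at time $u$ gives $P^d(s_u)\sqsubset J(s_v)$. Transitivity now yields (i) in direction $d$.

Finally, initialise every visited cell with the symbol scanned at its first visit. By (ii) and $\mathrm{Step}$, the resulting run follows the labels of the records. ∎

**Two sentences.** With two universal quantifiers, the conditions of Lemma 3.3 can be imposed directly:
$$\Phi\ :=\ \forall x\forall y\,\big(\mathrm{Next}(x)\wedge\mathrm{Read}(y,x)\big).$$
With one universal quantifier, every step instead passes copies of its record on to all later steps. These copies resemble the threads of an alternating register automaton [8]. Let $\Phi'$ be $\forall x\exists y$ followed by the conjunction of three conditions:

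- $g(x)$ is main;
- if $x$ is main, then $\mathrm{Next}(x)$;
- if $x$ and $g(x)$ are active, then $\mathrm{Read}(x,g(x))$, $\mathrm{Copy}(x,y)$ and $g(y)=g(g(x))$.

Call a record system *tidy* if it is finite, $g$ has no fixed point, and all endpoints of all records are pairwise distinct.

**Lemma 3.4.** *If $M$ accepts, then $\Phi$ and $\Phi'$ have tidy models. If $M$ rejects, then neither has a model.*

*Proof.* **From models to runs.** In a model of $\Phi$ or $\Phi'$, follow $g$ from a record in its image. All records met satisfy $\mathrm{Next}$. If only finitely many terms of this sequence are final, a tail of it satisfies $\mathrm{Step}$ throughout. Otherwise it contains a stretch from an initial record to a final one, in which all records but the last satisfy $\mathrm{Step}$. Call the tail or stretch $s_0,s_1,\ldots$.

We claim that $\mathrm{Read}(s_u,s_t)$ holds whenever $u<t$ and $s_t$ is not last. For $\Phi$ this is immediate. For $\Phi'$, fix $u$ and put $z_{u+1}=s_u$. Suppose that $g(z_t)=s_t$, and that $z_t=s_u$ or $\mathrm{Copy}(s_u,z_t)$. If $s_t$ is not last, then $z_t$ and $s_t$ are active. Applying $\Phi'$ to $x=z_t$ gives $\mathrm{Read}(z_t,s_t)$, and thus $\mathrm{Read}(s_u,s_t)$ by (1). It also gives a record $z_{t+1}$ with $\mathrm{Copy}(s_u,z_{t+1})$ and $g(z_{t+1})=s_{t+1}$, which continues the induction.

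By Lemma 3.3, $G$ has an infinite run or a run from an initial state to a final state. So $M$ does not reject.

**From runs to models.** Let $M$ accept, and take a run of $G$ from an initial state at time $0$ to a final state at time $n\ge1$. Create records $s_{u,t}$ for $0\le u<t\le n$, and one further record $s_{n,n+1}$. The main records are $s_u:=s_{u,u+1}$. Put $g(s_{u,t})=s_t$ for $t\le n$, and $g(s_n)=s_0$.

The record $s_{u,t}$ has the state and scanned symbols of time $u$. Its intervals are taken in $\mathbb Q$ as follows.

- Its address has centre $u$.
- Consider the neighbour in direction $d$ of the cell scanned on tape $e$ at time $u$. The pointer $P_e^d$ is centred at the last time before $u$ at which this neighbour was visited, or at $-1$ if there is none.
- Along the lexicographic order of the pairs $(u,t)$, the radii of addresses strictly increase within $(1/4,1/3)$, and the radii of pointers strictly decrease within $(0,1/4)$.

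Thus a pointer lies inside an address if their centres agree, and is at a positive distance from it otherwise. It follows that all main records satisfy $\mathrm{Next}$. By the choice of radii, $\mathrm{Copy}(s_{u,t},s_{u,t+1})$ holds for $t<n$.

Next, $\mathrm{Read}(s_{u,t'},s_t)$ holds for every record $s_{u,t'}$ and every main record $s_t$. Indeed, if its premise holds for tape $e$, then $u<t$ is the last visit to the cell entered at time $t+1$. So that cell contains the symbol written at time $u$. By (2), the two pointers in the conclusion have the same centre, and that of $s_{t+1}$ has the smaller radius.

Hence the main records form a model of $\Phi$, and all records together form a model of $\Phi'$. A sufficiently small perturbation of the endpoints preserves all true inclusions, and keeps pointers away from addresses with other centres. So we can make the endpoints pairwise distinct. ∎

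**Removing the records.** It remains to express labels and endpoints by $f$ and $<$ alone.

**Lemma 3.5.** *Let $\Psi=\forall x\,\mathsf Qy\,\psi$ be a sentence about record systems, with $\mathsf Q\in\{\forall,\exists\}$ and $\psi$ quantifier-free. One can compute $\Psi^*\in[\forall\mathsf Q,(0),(1)]$ such that:*

*(a) if $\Psi$ has a tidy model, then $\Psi^*$ has a finite ordered model in which $f$ has no fixed point, and which falsifies $\Psi^*$ under another order;*

*(b) if $\Psi^*$ has an ordered model, then $\Psi$ has a model.*

*Proof.* Number the labels $1,\ldots,\ell$ and put $m=11+\ell$. A record will be a block $x,f(x),\ldots,f^{m-1}(x)$. Define
$$\mathrm{Lead}(x):=\bigwedge_{0<i<m}x<f^i(x),$$
$$\mathrm{Sync}(x):=\Big(\bigvee_{0\le i<m}\mathrm{Lead}(f^i(x))\Big)\wedge\big(\mathrm{Lead}(x)\to\mathrm{Lead}(f^m(x))\big).$$
Obtain $\psi^*$ from $\psi$ by reading $g$ as $f^m$ and the $j$-th endpoint of a term $t$ as $f^j(t)$. The label of $t$ is read as the least $\lambda\in\{1,\ldots,\ell\}$ maximising $f^{10+\lambda}(t)$, which is a quantifier-free condition. According to $\mathsf Q$, let $\Psi^*$ be
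$$\forall x\forall y\,\big(\mathrm{Sync}(x)\wedge(\mathrm{Lead}(x)\wedge\mathrm{Lead}(y)\to\psi^*)\big)$$
or
$$\forall x\exists y\,\big(\mathrm{Sync}(x)\wedge(\mathrm{Lead}(x)\to\mathrm{Lead}(y)\wedge\psi^*)\big).$$

In an ordered model of $\Psi^*$, the elements satisfying $\mathrm{Lead}$ form a non-empty set closed under $f^m$. Under the above reading, this set is a model of $\Psi$. This proves (b).

For (a), let $S$ be a tidy model. On $S\times\{0,\ldots,m-1\}$ put $f(s,i)=(s,i+1)$ for $i<m-1$, and $f(s,m-1)=(g(s),0)$. Order the domain in three segments. The elements $(s,0)$ come first. The elements $(s,j)$ with $1\le j\le10$ follow, ordered like the corresponding endpoints. The remaining elements come last, with $(s,10+\lambda)$ greatest in its block when $s$ has label $\lambda$.

Every $(s,0)$ satisfies $\mathrm{Lead}$. No $(s,i)$ with $i>0$ does, since $f^{m-i}(s,i)=(g(s),0)$ is smaller. So $\Psi^*$ holds. Now pick any $s$ and move $(g(s),0)$ to the top of the order. As $g(s)\ne s$, the element $(s,0)$ still satisfies $\mathrm{Lead}$, but $f^m(s,0)$ does not. So $\mathrm{Sync}$ fails. ∎

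*Proof of Theorem 3.1.* By Lemmas 3.4 and 3.5, the sentences $\Phi^*$ and $(\Phi')^*$ serve the first two classes.

For $[\forall,(0),(2)]$, Skolemise $(\Phi')^*$, replacing $y$ by $h(x)$. The result implies $(\Phi')^*$, and every model of $(\Phi')^*$ expands to a model of it. So (a) and (b) are retained.

For $[\forall,(0),(0,1)]$, further replace $f(t)$ by $F(t,t)$ and $h(x)$ by $F(x,F(x,x))$. Every $F$ defines such functions $f$ and $h$, which gives (b). In the finite model, $f$ has no fixed point, so we may set $F(a,a)=f(a)$ and $F(a,f(a))=h(a)$. This gives (a). ∎

## 4 Extremal Witnesses: Small Models for the Ackermann Class

Over ordered structures, the Ackermann class contains the infinity axiom $\forall x\exists y\,(x<y)$, so its two satisfiability problems differ. With Section 7 in mind, we treat finite satisfiability for the more general function-free sentences
$$\varphi\ =\ \exists\bar z\,\big(\forall x\forall y\,\chi(\bar z,x,y)\ \wedge\ \forall x\exists y_1\ldots\exists y_k\,\psi(\bar z,x,\bar y)\big),\tag{3}$$
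where $\chi$ and $\psi$ are quantifier-free and $k\ge1$.

**Theorem 4.1.** *$\mathrm{FinSat}$ is NExpTime-complete for sentences of the form (3). Both $\mathrm{Sat}$ and $\mathrm{FinSat}$ are NExpTime-complete for $[\exists^*\forall\exists^*,\mathit{all},(0)]$.*

The upper bound in the finite comes from a small-model property.

**Lemma 4.2.** *If a sentence $\varphi$ of the form (3) has a finite ordered model, then it has one of size $2^{|\varphi|^{O(1)}}$.*

As in the constructions for two-variable logic by Grädel, Kolaitis and Vardi [14] and by Otto [19], we retain a small set of special elements and clone others. The additional difficulty is that $\psi$ also prescribes how the witnesses of an element compare with each other. We handle this by cloning each element at several heights.

*Proof.* Let $\mathfrak A$ be a finite ordered model with domain $A$. Fix values $\bar c$ for $\bar z$, and let $C$ be the set of these values. For each $a\in A$ fix witnesses for $\bar y$, and let $W_a$ consist of $a$ and its witnesses. Let $\Delta_a$ be the set of true literals obtained from the atoms of $\psi$ by substituting $\bar c$, $a$ and these witnesses.

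**Colours and gaps.** The *colour* of $a\notin C$ is the set of atoms of $\chi$ that hold for $\bar z=\bar c$ and $x=y=a$. Let $K$ consist of $C$ and the least and greatest element of every realised colour. Then $|K|\le|\varphi|+2^{|\varphi|+1}$. The *gap* of $b\notin K$ is the set $\{c\in K: c<b\}$.

**Requests.** Put $N_a=W_a\setminus(K\cup\{a\})$. For $b\in N_a$, the *request* $\rho(a,b)$ consists of:

- the colour and the gap of $b$;
- the auxiliary literals in $\Delta_a$ that involve $b$ and otherwise only elements of $K$, with $b$ replaced by a placeholder.

An element outside $K$ *meets* a request if it has this colour and gap and satisfies these literals. The literals are specified by a signed set of atoms of $\psi$ and a substitution of elements of $K$, or the placeholder, for variables. So there are $2^{|\varphi|^{O(1)}}$ requests.

Let $\rho^+$ and $\rho^-$ be the greatest and the least element meeting a request $\rho$. In particular,
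$$\rho(a,b)^-\le b\le\rho(a,b)^+.$$
Let $U^+$ and $U^-$ be the sets of all elements $\rho^+$ and $\rho^-$, respectively. Number $U^+$ from $1$ in increasing order, and $U^-$ from $1$ in decreasing order. Denote these numberings by $\mathrm{rk}^+$ and $\mathrm{rk}^-$.

**Heights.** Define a set of pairs, each consisting of an element and a *height*:
$$T=\{(a,h): a\in U^+,\ 1\le h\le k\,\mathrm{rk}^+(a)\}\ \cup\ \{(a,-h): a\in U^-,\ 1\le h\le k\,\mathrm{rk}^-(a)\}.$$
For $q=(a,h)$ in $T\cup(K\times\{0\})$ and $b\in N_a$, we define $q[b]\in T$ as follows.

- If $b$ is the $j$-th element of $N_a$ above $a$, counted upwards, then $q[b]=(\rho(a,b)^+,\ \max(h,0)+j)$.
- If $b$ is the $j$-th element of $N_a$ below $a$, counted downwards, then $q[b]=(\rho(a,b)^-,\ \min(h,0)-j)$.

The first pair lies in $T$. For $h\le0$ this holds because $j\le k$. For $h>0$ we have $a\in U^+$ and $a<b\le\rho(a,b)^+$, so the rank rises by at least one while the height rises by at most $k$. The second pair is symmetric. Note that $h$ and the heights of the pairs $q[b]$ are ordered exactly like $a$ and the elements $b$.

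**Domain and bags.** Let $p$ be the least odd prime above $k(|T|+|K|)$. Give the pairs $(q,b)$ above distinct non-zero numbers $t(q,b)\in\mathbb Z_p$, and put $o(t)=(t,t^2)$. These points form a Sidon set, as in the construction of Erdős and Turán [12].

The new structure $\mathfrak B$ has domain $K\cup(T\times\mathbb Z_p^2)$, which is of the required size. An element $u=((a,h),i)$ is a *clone*, with *original* $\pi(u)=a$, height $h$ and *index* $i$. On $K$, let $\pi$ be the identity.

Let $u$ be an element of $\mathfrak B$ and $a=\pi(u)$. If $u$ is a clone, write $u=(q,i)$; otherwise put $q=(a,0)$ and $i=0$. Define an injection $\eta_u$ on $K\cup W_a$ that fixes $K$ and satisfies
$$\eta_u(a)=u,\qquad \eta_u(b)=\big(q[b],\ i+o(t(q,b))\big)\quad\text{for } b\in N_a.$$
Its image is the *bag* of $u$.

Two distinct clones lie together in at most one bag. Indeed, in the bag of $u$ their indices are $i+o(t)$ and $i+o(t')$ with $t\ne t'$, where the number $0$ stands for $u$ itself. The difference $(t-t',\,t^2-t'^2)$ determines $t$ and $t'$, and hence $i$. One of $t,t'$ is non-zero and determines $q$. So the two clones determine $u$.

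**The order.** Order $K$ as in $\mathfrak A$, and put every clone into the gap of its original. Within a gap, order clones by height, breaking ties arbitrarily. Each $\eta_u$ preserves gaps and orders heights correctly, so it preserves $<$.

**Auxiliary relations.** We define these by three rules, which concern disjoint sets of tuples. All remaining atoms are false.

- **(R1)** A tuple containing at most one clone, possibly repeated, inherits its atoms along $\pi$. Thus $\pi$ is an isomorphism from $K\cup\{u\}$ onto $K\cup\{\pi(u)\}$.
- **(R2)** A tuple that contains two distinct clones and lies in the bag of some $u$ inherits its atoms along $\eta_u^{-1}$. As shown above, $u$ is unique.
- **(R3)** Let $v<v'$ be clones sharing no bag. Let $a$ be the least element of the colour of $\pi(v)$, and $a'$ the greatest element of the colour of $\pi(v')$. Tuples over $C\cup\{v,v'\}$ containing both clones inherit their atoms along the map that fixes $C$ and sends $v,v'$ to $a,a'$.

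In (R3), the elements $a,a'$ lie in $K$, and $a<v<v'<a'$ holds in $\mathfrak B$. Hence $a<a'$.

**The existential conjunct.** Let $a=\pi(u)$. We check that $\eta_u$ sends every literal of $\Delta_a$ to a true literal. It preserves order and equality. Auxiliary literals with two distinct elements outside $K$ are preserved by (R2), and those over $K\cup\{a\}$ by (R1). Any other literal has exactly one element $b$ outside $K$, and $b\in N_a$. It is preserved by (R1), since the original of $\eta_u(b)$ meets $\rho(a,b)$. So $u$ has witnesses.

**The universal conjunct.** If $\{v,v'\}$ contains at most one clone, then $\chi(\bar c,v,v')$ holds by (R1). Otherwise, (R2) or (R3) provides distinct $a,a'\in A\setminus C$ from which the auxiliary atoms over $C\cup\{v,v'\}$ involving both clones were inherited. These elements are ordered like $v,v'$ and have the colours of $\pi(v),\pi(v')$.

Hence the atoms of $\chi$ containing both $x$ and $y$ have the same values at $(v,v')$ and at $(a,a')$. The other atoms agree by (R1) and the equality of colours. So $\chi(\bar c,v,v')$ holds, and $\mathfrak B\models\varphi$. ∎

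For general satisfiability it suffices to impose the order axioms locally, a device also used for guarded logics [1]. For an Ackermann sentence $\varphi=\exists\bar z\forall x\exists\bar y\,\psi$, obtain $\varphi^\circ$ by adding to $\psi$ the quantifier-free statement that $<$ strictly and linearly orders the values of $\bar z,x,\bar y$. In $\varphi^\circ$ we treat $<$ as an ordinary predicate.

**Lemma 4.3.** *The sentence $\varphi$ has an ordered model if and only if $\varphi^\circ$ has a model.*

*Proof.* An ordered model of $\varphi$ satisfies $\varphi^\circ$. Conversely, let $\mathfrak A\models\varphi^\circ$, with $C$ and $W_a$ as before. Every substructure on $C\cup W_a$ is ordered.

We build a chain of finite ordered structures containing $C$, together with a map $\pi$ into $A$ that fixes $C$. We maintain that $\pi$ is an isomorphism from $C\cup\{u\}$ onto $C\cup\{\pi(u)\}$ for every $u$. Start with $C\cup\{a\}$ for any $a\in A$.

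To give $u$ witnesses, take a copy of $C\cup W_{\pi(u)}$ in which $C$ is kept, $\pi(u)$ is renamed to $u$, and all other elements are fresh. Amalgamate it with the current structure over $C\cup\{u\}$, and let $\pi$ send the fresh elements to their originals. If every element is eventually treated, the union of the chain is an ordered model of $\varphi$. ∎

*Proof of Theorem 4.1.* For finite satisfiability, guess a structure within the bound of Lemma 4.2 and evaluate $\varphi$ in exponential time. Without an order, the Ackermann class with equality has the finite model property and NExpTime-complete satisfiability [18], [5, Ch. 6]. This gives all the lower bounds and, by Lemma 4.3, the upper bound for $\mathrm{Sat}$. ∎

## 5 Frames and Continuations: A PSpace Upper Bound

By Theorem 3.1, a decidable class with a unary function cannot allow any quantifier after a universal one. We show that with just one unary function this restriction suffices.

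**Theorem 5.1.** *Both $\mathrm{Sat}$ and $\mathrm{FinSat}$ are PSpace-complete for $[\exists^*\forall,\mathit{all},(1)]$.*

Let $\varphi=\exists z_1\ldots\exists z_r\forall x\,\psi(x)$ with $r\ge1$, and regard the $z_i$ as constants. Let $d\ge1$ bound the depth of the terms in $\psi$. We cut a model into a small core and several paths, each of which can be checked on its own.

**Frames.** Consider ordered structures in which $f$ may be partial. An element $a$ is *complete* if $f^d(a)$ is defined. Such a structure is *sound* if its constants are complete and $\psi(a)$ holds for every complete $a$. A *frame* is a sound structure with at most $2r(d+1)$ elements. Its *exits* are the elements at which $f$ is undefined.

A *continuation* of an exit $e$ is a sound extension of the frame by a non-empty, finite or infinite, sequence of distinct new elements $b_1,b_2,\ldots$. The function is extended by $f(e)=b_1$ and $f(b_i)=b_{i+1}$. If the sequence is finite, its last element is mapped to an element that is complete in the frame. No other values of $f$ are added.

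**Lemma 5.2.** *The sentence $\varphi$ has a (finite) ordered model if and only if there is a frame in which every exit has a (finite) continuation.*

*Proof.* Given such a frame, amalgamate one continuation for each exit over it. The function $f$ becomes total. Consider any sequence $a,f(a),\ldots,f^d(a)$. If it passes from new elements back into the frame, it does so at a complete element, and so stays in the frame for its remaining steps. Hence the whole sequence is defined in the frame or in a single continuation, and $\psi(a)$ holds.

Conversely, take an ordered model and pass to the substructure generated by the constants. Call an element *special* if it is a constant or has at least two preimages. Trace the orbits of the constants in turn, stopping each one when it reaches an element already seen. An element with two preimages is one of the at most $r$ stopping points. So there are at most $2r$ special elements.

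Let $K=\{f^i(s): s\text{ special},\ 0\le i\le d\}$, and leave $f$ undefined where it leads out of $K$. This is a frame in which all special elements are complete.

Follow $f$ from an exit until it returns to $K$, if it ever does. No element outside $K$ is repeated, as none has two preimages. If $b\notin K$ and $f(b)\in K$, then $f(b)$ is special: otherwise it would be some $f^i(s)$ with $i\ge1$, and would have a second preimage in $K$. So this path yields a continuation, which is finite if the model is. ∎

*Proof of Theorem 5.1.* **Small descriptions.** In a model, we may delete every auxiliary tuple that does not arise from an atom of $\psi$ by substituting an element for $x$. If such an atom contains $x$, its tuple is determined by the value of its shortest argument containing $x$. Hence any $n$ elements carry at most $|\varphi|(n+1)$ true auxiliary atoms. We may assume the same in Lemma 5.2, and describe finite structures by listing their true atoms.

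**The algorithm.** Guess a frame and treat its exits one after another. For each exit, guess $b_1,b_2,\ldots$ in turn, storing only the *window* formed by the frame and the last $d+1$ new elements. Such windows are familiar from constraint temporal logic [7].

For each new element, guess its order relations and atoms with the frame and the preceding $d$ new elements. By Fact 2.3, these choices always extend the structure built so far. Check $\psi(a)$ as soon as $a$ becomes complete; at that moment $a,\ldots,f^d(a)$ all lie in the window. The algorithm may also close the path at a complete element of the frame, checking $\psi$ for the elements that thereby become complete.

A finite continuation exists exactly when some sequence of guesses closes the path. There are exponentially many windows up to renaming. So an infinite continuation exists exactly when the process can run long enough to force a repetition, which a counter with polynomially many bits detects. By Savitch's theorem, both problems are in PSpace.

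**Hardness.** Take a deterministic linear-space machine that always halts and then repeats its last configuration. Polynomially many unary predicates describe a configuration at each element. State that $z_1$ carries the initial configuration, that $f(x)$ carries the successor of the configuration at $x$, and that no element carries a rejecting one. This sentence has a finite ordered model if the machine accepts, and no model otherwise. ∎

## 6 Five Maximal Classes: Classifying Satisfiability

The preceding results cover every standard class.

**Theorem 6.1.** *Let $X$ be a standard class. If $X$ is essentially finite or contained in one of*
$$[\exists^*\forall^*,\mathit{all},(0)],\quad [\exists^*\forall\exists^*,\mathit{all},(0)],\quad [\mathit{all},(\omega),(0)],\quad [\exists^*\forall,\mathit{all},(1)],\quad [\exists^*,\mathit{all},\mathit{all}],$$
*then $\mathrm{Sat}(X)$ and $\mathrm{FinSat}(X)$ are decidable. Otherwise both are undecidable.*

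We need one observation about prefix sets.

**Observation 6.2.** *If $\Pi$ is infinite and contains a prefix $w$, then it includes a set obtained by inserting $\forall^*$ or $\exists^*$ at one position of $w$.*

Indeed, $\Pi$ contains arbitrarily long prefixes with $w$ as a subword. So some quantifier occurs unboundedly often in one of the $|w|+1$ slots around the letters of $w$.

*Proof of Theorem 6.1.* Decidability follows from Fact 2.2 and Theorems 4.1 and 5.1. Let $X=[\Pi,\bar p,\bar f]$ be any other standard class.

**With functions.** Since $X$ is not existential, $\Pi$ contains $\forall$. If $X$ allows two functions or a non-unary one, it subsumes $[\forall,(0),(2)]$ or $[\forall,(0),(0,1)]$. Otherwise it allows exactly one unary function, and $\Pi\not\subseteq\exists^*\forall$. Then $\Pi$ contains $\forall\forall$ or $\forall\exists$. In each case Theorem 3.1 applies.

**Without functions.** Here $X$ allows a non-unary predicate. As $\Pi$ lies neither in $\exists^*\forall^*$ nor in $\exists^*\forall\exists^*$, it contains both $\forall\exists$ and $\forall\forall$. Some prefix in $\Pi$ has both as subwords, so $\Pi$ contains $\forall\forall\exists$ or $\forall\exists\forall$.

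If $X$ allows infinitely many predicates, it subsumes one of the first two classes of Fact 2.1. Otherwise $\Pi$ is infinite, and we apply Observation 6.2.

- Inserting $\forall^*$ into either prefix gives a set including $\forall^*\exists$ or $\forall\exists\forall^*$.
- Inserting $\exists^*$ into $\forall\forall\exists$ gives a set including $\exists^*\forall^2\exists$, $\forall\exists^*\forall$ or $\forall^2\exists^*$.
- Inserting $\exists^*$ into $\forall\exists\forall$ gives $\exists^*\forall\exists\forall$, $\forall\exists^*\forall$ or $\forall\exists\forall\exists^*$.

Fact 2.1 covers all of these. ∎

## 7 Application: Classifying Order-Invariance

For order-invariance, the border of decidability lies elsewhere. In particular, it cuts through the Ackermann class.

**Theorem 7.1.** *For a standard class $X$, the problem $\mathrm{Inv}(X)$ is decidable if and only if $X$ is essentially finite, or $X$ or its dual is contained in one of*
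$$[\forall^*,\mathit{all},(0)],\quad [\forall\exists^2,\mathit{all},(0)],\quad [\mathit{all},(\omega),(0)],\quad [\forall,\mathit{all},(1)].$$

The positive part uses the reduction of Bednarczyk, Kojelis and Szymański [3, §4]. For fresh variables $c,d$, obtain $\varphi^{cd}$ from $\varphi$ by replacing each atom $s<t$ with
$$\big(s<t\wedge\neg(s=c\wedge t=d)\big)\vee(s=d\wedge t=c).$$

**Lemma 7.2 ([3]).** *A sentence $\varphi$ fails to be order-invariant if and only if the following sentence has a finite ordered model:*
$$\varphi^\#\ :=\ \exists c\exists d\,\big(c<d\ \wedge\ \forall x\,\neg(c<x\wedge x<d)\ \wedge\ \varphi\ \wedge\ \neg\varphi^{cd}\big).$$

*Proof.* For adjacent $c<d$, the formula $\varphi^{cd}$ evaluates $\varphi$ in the order with $c$ and $d$ exchanged. Adjacent transpositions connect all linear orders of a finite set. On the way from an order satisfying $\varphi$ to one falsifying it, some transposition turns $\varphi$ from true to false. ∎

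The negative part needs five relational classes in addition to those of Theorem 3.1.

**Lemma 7.3.** *$\mathrm{Inv}$ is undecidable for $[\Pi,(\omega,1),(0)]$ when $\Pi$ is $\forall\exists\forall$, $\forall^2\exists$ or $\forall\exists^3$, and for $[\Pi,(0,1),(0)]$ when $\Pi$ is $\forall^*\exists$ or $\forall\exists^*$.*

*Proof.* For a fresh unary predicate $Q$, put $\tau(x,y):=(Q(x)\wedge\neg Q(y))\to x<y$. The truth of $\forall x\forall y\,\tau$ depends on the order exactly when $Q$ and its complement are both non-empty. Tests of this kind are standard; compare [2, §3].

**The prefixes $\forall\exists\forall$ and $\forall^2\exists$.** Let $\theta$ be a sentence without $<$ from one of these two classes. Then $\theta\wedge\forall x\forall y\,\tau$ can be written in the same class. It fails to be order-invariant exactly when $\theta$ has a finite model with at least two elements. One-element models can be tested directly, so Fact 2.1 applies.

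**The prefixes $\forall^*\exists$ and $\forall\exists^*$.** Take $\varphi_M\in[\forall^2,(0),(1)]$ from Theorem 3.1, and represent $f$ by a binary predicate $E$. Unfolding terms with universally quantified variables gives a universal sentence that is equivalent to $\varphi_M$ whenever $E$ is the graph of $f$. Let $\theta$ be its conjunction with the universal sentence saying that $E$ is a partial function. Consider
$$(\forall x\exists y\,E(x,y))\wedge\theta\qquad\text{and}\qquad(\forall x\exists y\,E(x,y))\wedge\neg\theta.$$
These have prenex forms with prefixes in $\forall^*\exists$ and $\forall\exists^*$, respectively. Neither depends on the order unless $E$ is the graph of a total function. Hence each is order-invariant exactly when $\varphi_M$ is.

**The prefix $\forall\exists^3$.** Given a finite set of tiles with horizontal and vertical compatibility relations, it is undecidable whether they tile some torus $\mathbb Z_n^2$ [15]. We use one unary predicate per tile, and two more to give each element a *parity* in $\mathbb Z_2^2$. For $\delta\in\mathbb Z_2^2$, let $E_\delta(x,y)$ say that $E(x,y)$ holds and the parities of $x$ and $y$ differ by $\delta$.

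Let $\beta(y_1,y_2,y_3)$ be the conjunction of these quantifier-free conditions, none of which mentions $<$:

- $y_1$ carries exactly one tile;
- if $E_{10}(y_1,y_2)$, their tiles are horizontally compatible;
- if $E_{01}(y_1,y_2)$, their tiles are vertically compatible;
- each of $E_{10}(y_1,y_2)\wedge E_{01}(y_2,y_3)$ and $E_{01}(y_1,y_2)\wedge E_{10}(y_2,y_3)$ implies $E_{11}(y_1,y_3)$;
- $E_{11}(y_1,y_2)\wedge E_{11}(y_1,y_3)$ implies $y_2=y_3$.

Put $\alpha:=E_{10}(x,y_1)\wedge E_{01}(x,y_2)\wedge\neg Q(y_1)\wedge\neg Q(y_2)$, and consider
$$\forall x\exists y_1\exists y_2\exists y_3\,\Big(\big(\neg Q(x)\wedge\alpha\big)\ \vee\ \big(Q(x)\wedge\neg(\beta\wedge\tau(y_1,y_2))\big)\Big).$$
This sentence makes two assertions. Every element outside $Q$ has an $E_{10}$-successor and an $E_{01}$-successor outside $Q$. Moreover, if $Q$ is non-empty, then $\beta$ or $\tau$ fails somewhere.

Suppose that its truth in a finite structure depends on the order. Then the first assertion holds, $\beta$ holds everywhere, and some element $a$ lies outside $Q$. On the complement of $Q$, choose maps $h$ and $v$ selecting the two successors. They commute by the last two conditions of $\beta$. Take $n\ge1$ with $h^{2n}=h^n$ and $v^{2n}=v^n$. Giving $(i,j)$ the tile of $h^{n+i}v^{n+j}(a)$ then tiles $\mathbb Z_n^2$.

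Conversely, a tiling of $\mathbb Z_n^2$ lifts to $\mathbb Z_{2n}^2$. Equip this torus with its natural parities, and let $E$ consist of the shifts by $(1,0)$, $(0,1)$ and $(1,1)$. Add one isolated element, with any tile, as the only member of $Q$. The sentence is false if this element comes first in the order, and true otherwise. ∎

*Proof of Theorem 7.1.* **The decidable classes.** We apply Lemma 7.2.

- If $\varphi\in[\forall^*,\mathit{all},(0)]$, then $\varphi^\#$ can be written with a prefix in $\exists^*\forall^*$, and Fact 2.2 applies.
- If $\varphi\in[\mathit{all},(\omega),(0)]$, then $\varphi^\#$ can be written in the same class, and Fact 2.2 applies again.
- If $\varphi\in[\forall\exists^2,\mathit{all},(0)]$, then $\neg\varphi^{cd}$ has prefix $\exists\forall\forall$. So $\varphi^\#$ can be written in the form (3), and Theorem 4.1 decides invariance in coNExpTime.
- If $\varphi\in[\forall,\mathit{all},(1)]$, then $\varphi^\#$ can be written with prefix $\exists^3\forall$, and Theorem 5.1 decides invariance in PSpace.

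Now let $X=[\Pi,\bar p,\bar f]$ be a standard class that does not meet the condition of the theorem. We may pass to its dual whenever convenient.

**With functions.** If $X$ allows two functions or a non-unary one, then up to duality it subsumes $[\forall,(0),(2)]$ or $[\forall,(0),(0,1)]$. If it allows exactly one unary function, then $\Pi$ contains a prefix of length two, which up to duality is $\forall\forall$ or $\forall\exists$. In each case Theorem 3.1 applies.

**Without functions.** Here $X$ allows a non-unary predicate, and up to duality $\Pi$ contains $\forall\exists$. If $\Pi$ is infinite, then by Observation 6.2 it includes $\forall^*\exists$, $\forall\exists^*$ or the dual of one of these. Lemma 7.3 applies.

If $\Pi$ is finite, it consists of the subwords of one prefix $w$, and $X$ allows infinitely many predicates. If $w$ has at least two alternations, it contains $\forall\exists\forall$ or its dual. Otherwise $w=\forall^i\exists^j$ with $i,j\ge1$. Since $w$ is not a subword of $\forall\exists^2$, we have $i\ge2$ or $j\ge3$. In each case Lemma 7.3 applies. ∎

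## 8 Conclusions

We have classified all standard classes with a built-in linear order for satisfiability, finite satisfiability and order-invariance. What survives of Rabin's and Shelah's classes lies in their function-free parts or has a prefix in $\exists^*\forall$.

Three questions remain. The first concerns special orders. Theorem 3.1 gives undecidability over every class of linear orders containing the finite ones, including well-orders, but we have not extended the decision procedures to well-orders. The second is the classification for two or more orders, where the classes with only unary predicates need a new analysis. The third is whether the coNExpTime bound for order-invariance of $\forall\exists^2$-sentences is tight.
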